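\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\stm}[1]{\vskip.12in\noindent{\bf #1} }
\begin{document}

\begin{center}
{\Large{\bf Exact Minimax Risk and a Phase Transition\\[3pt]
for Individual Sparse Principal Components}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the estimation of one eigenvector of a spiked covariance matrix
when each leading eigenvector lies in an $l^q$ ball with its own radius. When
the eigenvectors preceding the target are sparse enough to be estimated, we
find the minimax risk together with its exact asymptotic constant, in the
sparse, intermediate and dense regimes. For arbitrary radii, we show that the
known lower bounds miss a term, which can be as large as $N/n^2$ in dimension
$N$ with $n$ observations. With this term included, the upper and lower bounds
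for models with two or more spikes agree up to constant factors in the risk and
the sample size.
\end{abstract}

\section{Introduction}

When the dimension $N$ of the data is comparable to the sample size $n$ or
larger, principal components analysis (PCA) is in general inconsistent.
Johnstone and Lu (2009) showed that consistency can be restored if the
eigenvectors are sparse. The usual setting for this theory is the spiked model,
in which
\begin{itemize}
\item[(*)] the population covariance has $M$ eigenvalues
$1+\lambda_1>\ldots>1+\lambda_M>1$, with eigenvectors
$\theta_1,\ldots,\theta_M$, and all its other eigenvalues equal 1.
\end{itemize}

Paul and Johnstone (2007) asked for the minimax risk of estimating a single
eigenvector $\theta_\nu$, given that $\|\theta_\mu\|_q\le C_\mu$ for every
$\mu$, where $0<q<2$. Write $\tau^2=(1+\lambda_\nu)/(n\lambda_\nu^2)$. Apart
from a parametric term, their Theorem 3 bounds the risk of their ASPCA
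estimator by a constant multiple of
\begin{equation}\label{eq:PJ}
\Big(C_\nu^q+\frac{\max_\mu C_\mu^q}{\log N}\Big)(\tau^2\log N)^{1-q/2}.
\end{equation}
Its hypotheses include $\log N\asymp\log n$ and
$\max_\mu C_\mu^q\{\log N/(n\lambda_1^2)\}^{1/2-q/4}\to0$. The bound matches
their lower bound in a very sparse regime when the radii are comparable. They
conjectured that this rate remains attainable under the weaker condition
\begin{equation}\label{eq:conj}
\max_\mu C_\mu^q\,(\tau^2\log N)^{1-q/2}\to0 .
\end{equation}

Much has been learned since. Birnbaum, Johnstone, Nadler and Paul (2013)
developed the lower bounds, which involve only the radius $C_\nu$. Ma (2013)
obtained rates for iterative thresholding. Vu and Lei (2012) found the rate for
the first eigenvector when $q\le1$, with no sparsity assumption on the others.
Vu and Lei (2013) and Cai, Ma and Wu (2013) found rates for the principal
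subspace under a common sparsity constraint. The latter paper covers all
$q\in[0,2)$, from the sparse to the dense regime, and is the closest later
work. All these bounds leave the constant undetermined. Exact errors are known
in Bayesian models with $N\asymp n$ (for example Deshpande and Montanari
(2014)), where the error does not tend to zero. Recent algorithmic work, such as
Kumar, Sarkar, Tian and Zhang (2026), allows general covariances but still
requires the leading eigenspace to be sparse.

This paper addresses two questions which, to our knowledge, have remained open.
The first concerns the constant. For bounded eigenvalues, and under a condition
weaker than (\ref{eq:conj}), we show that the minimax risk is asymptotically
equal to that of a normal means problem. In the sparse regime it is
\begin{equation}\label{eq:sharp}
(C_\nu^q-1)\Big(2\tau^2\log\frac{N\tau^q}{C_\nu^q-1}\Big)^{1-q/2}(1+o(1)).
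\end{equation}
The second concerns the other radii. The radii $C_\mu$ with $\mu>\nu$ turn out
to play no role. Those with $\mu<\nu$ do matter, but not in the way suggested
by (\ref{eq:PJ}). They contribute a term of the form
$$
N\tau^4\exp\Big(-\frac{\mbox{const}}{m\tau^2}\Big),\qquad
m=\max_{\mu<\nu}C_\mu^{2q/(2-q)} .
$$
For example, let the eigenvalues and $C_2$ be fixed, let $\theta_1$ be
unrestricted, and let $N\ge n$. Then the minimax risk for $\theta_2$ has order
$\min\{1,(\log N/n)^{1-q/2}+N/n^2\}$. Thus $\theta_2$ can be estimated
consistently if and only if $N=o(n^2)$, whereas $\theta_1$ requires $N=o(n)$.

Theorem 1 gives the lower bounds and Theorem 2 the upper bound. The results are
about the minimax risk. Unlike ASPCA, the estimator used here knows the
hyperparameters and involves an exhaustive search.

\section{Model}\label{sec:model}

The observations $X_1,\ldots,X_n$ are i.i.d. $N(0,\Sigma)$ in $\mathbb{R}^N$,
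with
\begin{equation}\label{eq:Sigma}
\Sigma=I+\sum_{\mu=1}^M\lambda_\mu\theta_\mu\theta_\mu^T
\end{equation}
and $\theta_1,\ldots,\theta_M$ orthonormal. The numbers $M$,
$\nu\in\{1,\ldots,M\}$ and $q\in(0,2)$ are fixed. Everything else may depend on
$n$, subject to the following basic assumption.
\begin{itemize}
\item[{\bf BA}] $N\to\infty$ as $n\to\infty$, and there is a fixed
$\kappa\in(0,1)$ such that $\lambda_\mu-\lambda_{\mu+1}\ge\kappa\lambda_1>0$
for $\mu=1,\ldots,M$, where $\lambda_{M+1}=0$.
\end{itemize}
Thus $\lambda_1$ may tend to zero or to infinity, and the growth of $N$ is
unrestricted. For unit vectors, the loss is
$$
L(\mathbf a,\mathbf b)=2(1-|\langle\mathbf a,\mathbf b\rangle|)
=\min_\pm\|\mathbf a\pm\mathbf b\|^2 .
$$
Throughout,
$$
\lambda=\lambda_\nu,\qquad
\tau^2=\frac1{n\lambda}+\frac1{n\lambda^2},\qquad
\Gamma=\frac{\Sigma-I}{\lambda}.
$$
Then $\Gamma\theta_\nu=\theta_\nu$ and $\|\Gamma\|\le1/\kappa$, and all other
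eigenvalues of $\Gamma$ are at distance at least $\kappa$ from 1. Also
\begin{equation}\label{eq:tau}
(1+\lambda_1)\tau^2\le\kappa^{-1}(2\tau^2+1/n).
\end{equation}
A vector is $k$-sparse if it has at most $k$ nonzero coordinates. The vector
$x_B$ is $x$ with the coordinates outside $B$ set to zero. The same notation is
used for the rows of a matrix. The standard basis vectors are $\mathbf e_j$.

\section{Sparse model for eigenvectors}

\subsection{Parameter space}

Let $\Theta_q(C)$ be the set of unit vectors with $\|x\|_q\le C$. Let
$\Theta_q^M(C_1,\ldots,C_M)$ be the set of orthonormal
$\theta=[\theta_1:\ldots:\theta_M]$ with $\theta_\mu\in\Theta_q(C_\mu)$ for all
$\mu$. Taking $C_\mu^q=N^{1-q/2}$ leaves $\theta_\mu$ unrestricted. As in Paul
and Johnstone (2007), the radii are kept away from 1.
\begin{itemize}
\item[{\bf A1}] There is a fixed $C_0>0$ with $C_\mu^q\ge1+C_0^q$ for all $\mu$.
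\end{itemize}
The object of study is
$$
R_n=\inf_{\widehat\theta_\nu}\ \sup_{\theta\in\Theta_q^M(C_1,\ldots,C_M)}
\E L(\widehat\theta_\nu,\theta_\nu),
$$
where randomized estimators are allowed. The letters $K$ and $c$ denote
positive constants that depend only on $(q,M,\kappa,C_0)$ and may change from
line to line.

\subsection{The normal means benchmark}

For $z\sim N(0,1)$ and a rule $\psi:\mathbb{R}\to\mathbb{R}$, put
$\rho(\psi,x)=\E(\psi(x+z)-x)^2$. Let
${\cal B}(\pi)=\inf_\psi\int\rho(\psi,x)\,d\pi$ be the Bayes risk of a prior
$\pi$. Let ${\cal P}(\eta)$ be the set of priors with
$\int|x|^qd\pi\le\eta^q$, and define
$$
\beta_q(\eta)=\sup_{\pi\in{\cal P}(\eta)}{\cal B}(\pi).
$$
The following facts are taken from Donoho and Johnstone (1994) and Johnstone
(2019, Chapters 4, 8 and 13).
\begin{itemize}
\item[(N1)] $\beta_q$ is positive, continuous and nondecreasing on
$(0,\infty)$. It tends to 1 as $\eta\to\infty$, and
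$\beta_q(\eta)\sim\eta^q(2\log\eta^{-q})^{1-q/2}$ as $\eta\to0$.
\item[(N2)] $\beta_q(\eta)=\inf_\psi\sup_{\pi\in{\cal P}(\eta)}
\int\rho(\psi,x)\,d\pi$.
\item[(N3)] ${\cal B}$ is continuous under weak convergence of priors.
\item[(N4)] Soft thresholding at $t$ has
$\rho(\psi,x)\le e^{-t^2/2}+\min(x^2,1+t^2)$.
\end{itemize}
Define
\begin{equation}\label{eq:r}
\overline C^q=C_\nu^q-1,\qquad \eta^q=\frac{\overline C^q}{N\tau^q},\qquad
r_n=N\tau^2\beta_q(\eta),
\end{equation}
and put $\ell=1+\log_+\eta^{-q}$. By (N1),
\begin{equation}\label{eq:rorder}
r_n\asymp\overline C^q(\tau^2\ell)^{1-q/2}\quad\mbox{if }\eta<1,\qquad
r_n\asymp N\tau^2\quad\mbox{if }\eta\ge1 .
\end{equation}
Let $x^{[k]}$ retain the $k$ coordinates of $x$ that are largest in absolute
value. Each discarded coordinate is at most $\|x\|_qk^{-1/q}$ in size, so
\begin{equation}\label{eq:tail}
\|x-x^{[k]}\|^2\le\|x\|_q^2\,k^{1-2/q}.
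\end{equation}

\stm{Lemma 1:}\textit{Suppose that {\bf BA} and {\bf A1} hold and $r_n\to0$.
Then $\tau^2=o(r_n)$, $\tau^2\ell\to0$ and $\tau^2\log N\to0$. For every
$\epsilon_1>0$ there are a constant $K_*$ and integers $k=k_n\le N$ such that}
\begin{equation}\label{eq:k}
\tau^2k\log(eN/k)\le K_*r_n,\qquad
\sup_{x\in\Theta_q(C_\nu)}\|x-x^{[k]}\|^2\le\epsilon_1r_n .
\end{equation}

\noindent{\bf Proof :} If $\eta\ge1$, use (\ref{eq:rorder}) and take $k=N$. If
$\eta<1$, then (\ref{eq:rorder}) and {\bf A1} give $\tau^2\ell\to0$. Hence
$k_0:=\overline C^q(\tau^2\ell)^{-q/2}=N\eta^q\ell^{-q/2}\to\infty$, while
$r_n\asymp k_0\tau^2\ell$ and $\log(eN/k_0)\le2\ell$. Since
$\log N\le k_0+2\ell$, the three limits follow. Take
$k=\min(N,\lceil bk_0\rceil)$ with $b\ge1$. As $C_\nu\le K\overline C$, the
supremum in (\ref{eq:k}) is at most $Kb^{1-2/q}r_n$ by (\ref{eq:tail}). It
remains to take $b$ large. \hfill$\Box$

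\subsection{Lower bound on the minimax risk}

For $\nu\ge2$ and $a>0$, define
\begin{equation}\label{eq:phi}
m=\max_{\mu<\nu}C_\mu^{2q/(2-q)},\qquad
\phi_n(a)=N\tau^4\exp\Big(-\frac a{m\tau^2}\Big).
\end{equation}
For $\nu=1$, set $\phi_n(a)=0$. A unit vector with $s$ nonzero coordinates of
equal size lies in $\Theta_q(C)$ exactly when $s\le C^{2q/(2-q)}$. So $m$
measures how widely an eigenvector preceding $\theta_\nu$ can be spread.

\stm{Theorem 1:}\textit{Suppose that {\bf BA} and {\bf A1} hold.
\begin{itemize}
\item[(a)] If $r_n\to0$, then $R_n\ge(1-o(1))r_n$. If $r_n\not\to0$, then
$R_n\not\to0$.
\item[(b)] Let $M\ge2$ and $r_n\to0$. There are $c,a_0>0$, depending only on
$(q,M,\kappa,C_0)$, such that for all large $n$,
$$
R_n\ge c\Big[\frac1n+\min\{1,\phi_n(a_0)\}\Big].
$$
\end{itemize}}

\stm{Remark :}The term $1/n$ is already in Paul and Johnstone (2007). The term
$\phi_n$ has the following origin. Let $\theta_\mu$, $\mu<\nu$, put a fraction
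$\lambda_\nu/\lambda_\mu$ of its squared norm on a sparse direction $u$ and
spread the rest thinly. Then $u$ and $\theta_\nu$ carry the same variance. They
differ only in that $u$ is correlated with the thinly spread part, which may be
impossible to estimate. An eigenvector with $\mu>\nu$ has too little variance
to imitate $\theta_\nu$ in this way.

\section{Estimation scheme}\label{sec:scheme}

The last step of the scheme multiplies the sample covariance by a preliminary
``filter'' $f$ and denoises the result. This idea underlies ASPCA and the
reduction to regression in Cai, Ma and Wu (2013). The mean of the filtered
vector is $\Gamma f$, so an exact constant requires
$\|\Gamma f-\theta_\nu\|^2=o(r_n)$, although $f$ itself cannot be that
accurate. The first four steps construct such a filter without estimating the
other eigenvectors.

Fix $\epsilon\in(0,1)$ and $\epsilon_1\in(0,1/10)$. Split the sample into four
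blocks of size $n_0=\lceil\epsilon_1n\rceil$ and a fifth of size $n_5=n-4n_0$.
Let $\mathbf S_i$ be the average of $X_jX_j^T$ over block $i$, and put
$\widehat\Gamma_i=(\mathbf S_i-I)/\lambda$. Take $k$ from Lemma 1 and put
$\delta^2=r_n+1/n$. The constants $\gamma,\gamma_1,\gamma_2>0$ are specified in
Section \ref{sec:upper}, and the rule $\psi$ in Lemma 5. All choices below are
made measurably.

\begin{itemize}
\item[$1^o$] Let ${\cal K}$ be the compact set of $k$-sparse vectors $x$ with
$$
\max_{|B|\le(M+1)k}\|(\widehat\Gamma_1x-x)_B\|+\delta\|x\|\le\delta .
$$
For $j=1,\ldots,M$, choose $x_j\in{\cal K}$ farthest from the span of
$x_1,\ldots,x_{j-1}$. Let $V_0$ be the span of $x_1,\ldots,x_M$.

\item[$2^o$] Start from $V=V_0$, and let $A$ always denote the union of the
supports of the vectors in $V$. Look for a unit vector $u\perp V$ with at most
$k$ nonzero coordinates outside $A$ and with
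$u^T\widehat\Gamma_1u>2\gamma^2$. If there is one, adjoin it to $V$. Repeat
until there is none, or until $J=\lceil M/(\kappa\gamma^2)\rceil$ vectors have
been adjoined. Let $U=[u_1:\ldots:u_d]$ be an orthonormal basis of the final
$V$.

\item[$3^o$] If $\nu=1$, set $\widehat I=A$. If $\nu\ge2$ and
$m\tau^2>\gamma_2$, set $\widehat I=\{1,\ldots,N\}$. Otherwise, let
$\widehat I$ consist of $A$ and all $j$ for which row $j$ of
$\widehat\Gamma_2U$ has norm greater than $\gamma_1/\sqrt m$. Let $P$ be the
projection onto the coordinates in $\widehat I$.

\item[$4^o$] Put $\widehat F_i=P(\widehat\Gamma_i-I)U$ and
$\widehat Q=\frac12(\widehat F_3^T\widehat F_4+\widehat F_4^T\widehat F_3)$.
Let $\widehat w$ be a unit eigenvector for the smallest eigenvalue of
$\widehat Q$. The filter is $f=U\widehat w$.

\item[$5^o$] Put $\overline\tau=(1+\epsilon)\tau$ and
$\widehat\tau^2=f^T\mathbf S_5f/(n_5\lambda^2)$. With an independent
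$z'\sim N(0,I)$, let
$$
y=\widehat\Gamma_5f+(\overline\tau^2-\widehat\tau^2)_+^{1/2}z',\qquad
\widetilde\theta_j=\overline\tau\,\psi(y_j/\overline\tau).
$$
The estimate is $\widehat\theta_\nu=\widetilde\theta/\|\widetilde\theta\|$, or
$\mathbf e_1$ if $\widetilde\theta=0$.
\end{itemize}

\stm{Remark :}The greedy choice in $1^o$ is the column pivoting of Businger and
Golub (1965). The product of independent copies in $4^o$ is a standard device
for quadratic functionals; see Bickel and Ritov (1988). Its combination with a
low threshold parallels Collier, Comminges and Tsybakov (2017). The
randomization in $5^o$ is inessential. The first coordinates of two spare
observations form a planar vector with a uniform angle, from which $z'$ can be
generated.

\section{Rates of convergence}

\stm{Theorem 2:}\textit{Suppose that {\bf BA} and {\bf A1} hold and $r_n\to0$.
For every $\epsilon>0$ there are $a_\epsilon,K_\epsilon>0$, depending only on
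$(\epsilon,q,M,\kappa,C_0)$, and a tuning of the scheme such that for all large
$n$,}
\begin{equation}\label{eq:upper}
\sup_{\theta\in\Theta_q^M(C_1,\ldots,C_M)}\E L(\widehat\theta_\nu,\theta_\nu)
\le(1+\epsilon)r_n+K_\epsilon\Big[\frac1n+\phi_n(a_\epsilon)\Big].
\end{equation}

Changing $a$ in $\phi_n(a)$ amounts, up to a constant factor, to multiplying
$n$ by a constant. So for $M\ge2$ and arbitrary radii, Theorems 1 and 2
determine $R_n$ up to constant factors in the risk and the sample size. They
also give the exact constant whenever $r_n$ is the leading term.

\stm{Corollary 1:}\textit{Assume the conditions of Theorem 2, and that
$nr_n\to\infty$, which is automatic if $\lambda_1$ is bounded. Suppose that one
of the following holds:
$$
\mbox{(i) }\ \nu=1;\qquad
\mbox{(ii) }\ \max_{\mu<\nu}C_\mu^q(\tau^2\log N)^{1-q/2}\to0;\qquad
\mbox{(iii) }\ N\tau^4=o(r_n).
$$
Then $R_n=N\tau^2\beta_q(\eta)(1+o(1))$. If $\eta\to0$, this is
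(\ref{eq:sharp}).}

\vskip.1in\noindent{\bf Proof :} We have $nr_n\ge r_n/(\lambda\tau^2)$ and
$\tau^2=o(r_n)$, which gives the claim about bounded $\lambda_1$. Condition
(ii) says that $m\tau^2\log N\to0$, so that eventually $\phi_n(a)\le\tau^4$. In
all three cases, therefore, $\phi_n(a)=o(r_n)$ for every $a>0$. Apply Theorems
1(a) and 2, and then (N1). \hfill$\Box$

\vskip.1in Condition (\ref{eq:conj}) implies (ii) and, by (\ref{eq:rorder}),
also $r_n\to0$. Hence it suffices, as conjectured, and the radii need not be
comparable. The next corollary follows by inserting polynomial orders into
Theorems 1 and 2 and Corollary 1. It shows that the exponent of the risk jumps
when $m$ reaches the order of $n$.

\stm{Corollary 2:}\textit{Assume {\bf BA} and {\bf A1}. Let $\nu\ge2$, and let
the eigenvalues and $C_\nu$ be fixed. Suppose that $N\asymp n^\alpha$ and
$m\asymp n^\varsigma$, with $\alpha>1$ and $\varsigma\ge0$. If $\varsigma<1$ or
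$\alpha\le1+q/2$, then
$$
R_n\sim(C_\nu^q-1)\{(2\alpha-q)\tau^2\log n\}^{1-q/2}.
$$
Otherwise, $R_n\asymp\min(1,N/n^2)$.}

\stm{Remark :}The best constants in the terms $1/n$ and $\phi_n$, including the
one in the exponent, are not identified here. Paul and Johnstone (2007) do give
an explicit constant for the parametric term, under their stronger conditions.
For $M=1$, the term $1/n$ in (\ref{eq:upper}) has no matching lower bound; it
matters only when $\lambda_1$ grows at least polynomially in $n$. Finally, the
planted clique reduction of Gao, Ma and Zhou (2017) suggests that no polynomial
time method can cover the whole range $r_n\to0$.

\section{Proof of Theorem 1}

\subsection{Proof of Part (a)}

Suppose that $r_n\to0$. By passing to subsequences, assume that
$\eta\to\eta_*\in[0,\infty]$, and put $\beta_q(\infty)=1$. Fix
$\epsilon\in(0,1)$. Following Donoho and Johnstone (1994), choose a finitely
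supported prior $\pi$ on an interval $[-t,t]$ as follows.
\begin{itemize}
\item If $\eta_*>0$, take a fixed $\pi$ with $\int|x|^qd\pi<\eta_*^q$ and
${\cal B}(\pi)\ge(1-\epsilon)\beta_q(\eta_*)$. It exists by (N1) and (N3), on
rounding a nearly least favorable prior towards zero onto a finite grid.
\item If $\eta_*=0$, let $t^2=2(1-\epsilon)\log\eta^{-q}$. Let $\pi$ put mass
$p=(1-\epsilon)\eta^qt^{-q}$ at $t$ and the rest at 0.
\end{itemize}
In both cases $\limsup\eta^{-q}\int|x|^qd\pi<1$. By Lemma 1, $\tau t\to0$, and
hence $t^q=o(N\eta^q)$.

\subsubsection{Reduction to one coordinate}

Draw $x_{M+1},\ldots,x_N$ independently from $\pi$, and condition on
$\sum_j|x_j|^q\le N\eta^q$. Set
$$
\xi=\tau\sum_{j>M}x_j\mathbf e_j,\qquad
\theta_\nu=\sqrt{1-\|\xi\|^2}\,\mathbf e_\nu+\xi,\qquad
\theta_\mu=\mathbf e_\mu\quad(\mu\ne\nu).
$$
Here $\|\xi\|_q\le\overline C$ and
$\|\xi\|^2\le\min\{N\tau^2t^2,\overline C^q(\tau t)^{2-q}\}=O(r_n)$. So
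$\theta$ lies in the parameter space, and
$\|\theta_\nu-\mathbf e_\nu\|\le b_n$ for a nonrandom $b_n\to0$.

Choose the sign of an estimator so that
$\langle\widehat\theta_\nu,\mathbf e_\nu\rangle\ge0$. Then
$\langle\widehat\theta_\nu,\theta_\nu\rangle\ge-b_n$, and consequently
$L(\widehat\theta_\nu,\theta_\nu)\ge
\frac{1-b_n}{1+b_n}\|\widehat\theta_\nu-\theta_\nu\|^2$.

Let ${\cal E}_j=\{\sum_{i\ne j}|x_i|^q\le N\eta^q-t^q\}$. Before conditioning,
this sum has variance at most $t^qN\eta^q$, so $\PP({\cal E}_j)\to1$ by
Chebyshev's inequality. Conditioning only increases this probability. On
${\cal E}_j$, the law of $x_j$ given the other coordinates is exactly $\pi$.
Revealing those coordinates therefore gives
\begin{equation}\label{eq:onecoord}
R_n\ge(1-o(1))N\tau^2\inf{\cal B}_j .
\end{equation}
Here ${\cal B}_j$ is the Bayes risk for $x_j\sim\pi$ when the others are known,
and the infimum is over $j$ and their values in ${\cal E}_j$. Fix any sequence
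of such values. Write $\vartheta_x$ for $\theta_\nu$, and $P_x$ for the law of
the data, when $x_j=x$.

\subsubsection{The likelihood ratio}

For $x,x'\in[-t,t]$, write $\vartheta_{x'}=b\vartheta_x+\zeta$ with
$\zeta\perp\vartheta_x$. Since $\tau t\to0$, we have $b\to1$ and
$\zeta=\tau(x'-x)(\mathbf e_j+o(1))$ in norm. From (\ref{eq:Sigma}),
$$
\log\frac{dP_{x'}}{dP_x}=\frac{\lambda}{2(1+\lambda)}\sum_{i=1}^n
\big\{\langle X_i,\vartheta_{x'}\rangle^2-\langle X_i,\vartheta_x\rangle^2\big\}.
$$
Under $P_x$, the variables $g_i=\langle X_i,\vartheta_x\rangle/\sqrt{1+\lambda}$
and $\langle X_i,\zeta\rangle/\|\zeta\|$ are independent standard normals.
Expand the square. The cross terms sum to $bW(\zeta)/\tau$, where
$W(\zeta)=n^{-1/2}\sum_ig_i\langle X_i,\zeta\rangle$ is linear in $\zeta$ and
has variance $\|\zeta\|^2$. The remaining terms have mean
$-\|\zeta\|^2/(2\tau^2)$ and variance at most
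$n\lambda^2\|\zeta\|^4\le2(\tau^2+1/n)\|\zeta\|^4/\tau^4$. Thus
\begin{equation}\label{eq:LR}
\log\frac{dP_{x'}}{dP_x}=\frac b\tau W(\zeta)-\frac{(x'-x)^2}2(1+o_P(1))
\qquad\mbox{under }P_x .
\end{equation}

Let $\eta_*>0$. By (\ref{eq:LR}) and the central limit theorem for
$W(\mathbf e_j)$, the finitely many ratios $dP_x/dP_0$ converge jointly in law
under $P_0$ to $\exp(xz-x^2/2)$, with $z\sim N(0,1)$. Now
$$
{\cal B}_j=\E_0\min_{v\in\mathbb{R}}\sum_x\pi\{x\}(v-x)^2\frac{dP_x}{dP_0},
$$
and the integrand is a nonnegative continuous function of these ratios. Fatou's
lemma gives $\liminf{\cal B}_j\ge{\cal B}(\pi)$.

Let $\eta_*=0$. By (\ref{eq:LR}), under $P_t$ the posterior odds of $x_j=0$ are
$$
\frac{1-p}p\exp\Big\{-\frac{t^2}2(1+o_P(1))\Big\}.
$$
These tend to infinity in probability, since
$\log(1/p)\ge t^2/\{2(1-\epsilon)\}$. Hence
$$
{\cal B}_j=pt^2\,\E_t\PP(x_j=0\mid\mbox{data})\sim pt^2
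\sim(1-\epsilon)^{2-q/2}\beta_q(\eta).
$$
As $\epsilon$ is arbitrary, (\ref{eq:onecoord}) proves the first assertion.

For the second, suppose that along a subsequence $R_n\to0$ while $r_n$ stays
away from 0. Let $r(n')$ be (\ref{eq:r}) at sample size $n'$, with the other
hyperparameters unchanged. By (N1), $r(n'+1)\ge r(n')/2$, and $r(n')\to0$ as
$n'\to\infty$. So there is $n'\ge n$ with $r(n')\asymp(R_n+1/n)^{1/2}$. The
minimax risk does not increase with the sample size. The first assertion then
gives $R_n\ge c(R_n+1/n)^{1/2}$, which contradicts $R_n\to0$.

\subsection{Proof of Part (b)}

We use Le Cam's method. Suppose that two priors each fix $\theta_\nu$, at
values an angle $t\le1$ apart. If the two marginal laws of the data are within
total variation distance $1/2$, then $R_n\ge ct^2$.

First take $\theta=[\mathbf e_1:\ldots:\mathbf e_M]$, and rotate $\theta_\nu$
and one other column $\theta_\mu$ through an angle $t\le C_0$ in their plane.
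The Kullback--Leibler divergence is
$$
\frac{n(\lambda_\mu-\lambda)^2\sin^2t}{2(1+\lambda_\mu)(1+\lambda)}
\le\frac{Kt^2}{\tau^2+1/n}.
$$
So $R_n\ge c(\tau^2+1/n)$, which settles the case $\nu=1$.

Let $\nu\ge2$. Fix $m_0\ge6$ such that $2+(x/2)^{1-q/2}\le x^{1-q/2}$ for
$x\ge m_0$. If $N\tau^2\le1$, then $\phi_n(a)\le\tau^2$. If $m<m_0$, the same
holds for large $n$, because $\tau^2\log N\to0$. We may therefore assume that
$N\tau^2>1$ and $m\ge m_0$.

\subsubsection{Two mixtures}

Let $\mu<\nu$ attain the maximum in (\ref{eq:phi}). Put
$s=\min(N-M,\lfloor m/2\rfloor)$ and $b=\lfloor(N-M)/s\rfloor$, so that
\begin{equation}\label{eq:s}
sb\ge N/3,\qquad \frac1{s\tau^2}\le2+\frac3{m\tau^2}.
\end{equation}
Let $B\subset\{M+1,\ldots,N\}$ be a union of $s$ disjoint groups of $b$
coordinates. Form a random unit vector $w$ by choosing, independently in each
group, one coordinate uniformly and giving it the value $\pm s^{-1/2}$ with a
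random sign. For $0\le t\le\min(1,C_0)$, let
$u_t=\mathbf e_\mu\cos t+\mathbf e_\nu\sin t$ and
$$
\theta_\nu=-\mathbf e_\mu\sin t+\mathbf e_\nu\cos t,\qquad
\theta_\mu=\sqrt{\lambda/\lambda_\mu}\,u_t+\sqrt{1-\lambda/\lambda_\mu}\,w .
$$
The other columns are $\theta_{\mu'}=\mathbf e_{\mu'}$. This $\theta$ is in the
parameter space, since $\|\theta_\nu\|_q^q\le1+t^q$ and
$\|\theta_\mu\|_q^q\le2+s^{1-q/2}\le C_\mu^q$. We compare the angles 0 and $t$,
where
\begin{equation}\label{eq:t}
t^2=c_0\min\{1,\,N\tau^4e^{-K_0/(s\tau^2)}\}.
\end{equation}
By (\ref{eq:s}), it suffices to show that the total variation distance is at
most $1/2$ for a large constant $K_0$ and a small constant $c_0$.

Let $\mathbf X_A$ and $\mathbf X_B$ be the rows of the $N\times n$ data matrix
indexed by $A=\{\mu,\nu\}$ and by $B$. The other rows are independent of these,
and their law does not involve $(t,w)$. By construction
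$\Sigma_{AA}=(1+\lambda)I$, so the law of $\mathbf X_A$ does not involve
$(t,w)$ either. Gaussian conditioning gives
$$
\mathbf X_B=wy_t^T+\mathbf Z,\qquad y_t=\sigma_1g_t+\sigma_2g',\qquad
g_t=\mathbf X_A^Tu_t/\sqrt{1+\lambda}.
$$
Here $g'\in\mathbb{R}^n$ and $\mathbf Z$ are standard Gaussian, independent of
each other and of $(\mathbf X_A,w)$, and
$$
\sigma_1^2=\frac{\lambda(\lambda_\mu-\lambda)}{1+\lambda},\qquad
\sigma_2^2=\frac{\lambda_\mu-\lambda}{1+\lambda}.
$$
By {\bf BA},
\begin{equation}\label{eq:sig}
n\sigma_1^2\le K\tau^{-2},\qquad n\sigma_2^4\le K\tau^{-2},\qquad
\E\|y_t-y_0\|^2\le Kt^2\tau^{-2}.
\end{equation}
Fix $\lambda_*=\lambda_*(\kappa)>0$ such that $2\sigma_1+3\sigma_2\le1/10$
whenever $\lambda<\lambda_*$. In each of the two cases below, we reveal
variables whose law does not depend on $t$ and bound the conditional distance.

\subsubsection{Case : $\lambda\ge\lambda_*$}

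Reveal $\mathbf X_A$ and $g'$. Now
$\E\|y_t\|^2=n\sigma_1^2(1+1/\lambda)\le K\tau^{-2}$. Put $p=y_0/\sqrt s$ and
$p'=y_t/\sqrt s$. By Markov's inequality, with probability at least $9/10$,
$$
x:=\max(\|p\|^2,\|p'\|^2)\le\frac K{s\tau^2},\qquad
\|p-p'\|^2\le\frac{Kt^2}{s\tau^2}.
$$
The $s$ groups are conditionally independent. Relative to pure noise, the rows
$Z_1,\ldots,Z_b$ of one group have density
$$
l_p=\frac1b\sum_{j=1}^be^{-\|p\|^2/2}\cosh\langle Z_j,p\rangle\ \ge\ e^{-x/2}.
$$
Under pure noise, $\E\,l_pl_{p'}=1+(\cosh\langle p,p'\rangle-1)/b$. Therefore
$$
\E(l_p-l_{p'})^2=\frac1b\sum_{i=2,4,\ldots}
\frac{\|p^{\otimes i}-p'^{\otimes i}\|^2}{i!}
\le\frac{\|p-p'\|^2}b\sum_{i=2,4,\ldots}\frac{i^2x^{i-1}}{i!}
\le\frac{2xe^x}b\|p-p'\|^2 .
$$
The divergence for one group is at most $\E\{(l_p-l_{p'})^2/l_p\}$. Summing
over the groups, the total divergence is at most
$$
\frac{2s}b\,xe^{3x/2}\|p-p'\|^2\le\frac{Kt^2}{N\tau^4}\,e^{K/(s\tau^2)} .
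$$
With (\ref{eq:t}), Pinsker's inequality finishes this case.

\subsubsection{Case : $\lambda<\lambda_*$}

Here $g'$ carries too much information to be revealed in full. Let the columns
of the $n\times2$ matrix $\Pi$ be an orthonormal basis of the row space of
$\mathbf X_A$. Reveal only $\mathbf X_A$ and $\Pi^Tg'$, and put
$p_t=\Pi^Ty_t\in\mathbb{R}^2$. Then $\mathbf X_B$ is equivalent to a pair
$(\mathbf Y,\mathbf X')$ whose members are independent given $w$. The matrix
$\mathbf Y$ is $wp_t^T$ plus standard Gaussian noise, and $\mathbf X'$ is a
sample of size $n-2$ from $N(0,I+\sigma_2^2ww^T)$. Write $\mathbb{Q}_{p_t}$ for
the law of the pair, averaged over $w$.

Let $\widetilde p=\|p_0\|p_t/\|p_t\|$. Even with $w$ known, the distance
between $\mathbb{Q}_{p_t}$ and $\mathbb{Q}_{\widetilde p}$ is at most
$\|p_t-\widetilde p\|$. The norms $\|g_t\|$ and $\|g_0\|$ have equal means and
variances at most 1. So
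$$
\E\|p_t-\widetilde p\|=\E\big|\|p_t\|-\|p_0\|\big|\le2\sigma_1+3\sigma_2\le1/10 .
$$
By (\ref{eq:sig}), there is $x_0=K\tau^{-2}\ge n\sigma_2^4$ such that
$\|p_0\|^2\le x_0$ and $\|p_t-p_0\|^2\le x_0t^2$ with probability at least
$9/10$. On this event, $p_0$ is joined to $\widetilde p$ by a circular arc,
centered at 0, of length at most $4t\sqrt{x_0}$. With an independent standard
Gaussian vector $z$, define
$$
h(x)=\E\big\|\E[w\mid\sqrt x\,w+z,\mathbf X']\big\|^2 .
$$
At a point $p$ of the arc, with unit tangent $\dot p\perp p$, the score of
$\mathbb{Q}_p$ is $\E[w\mid\mathbf Yp,\mathbf X']^T\mathbf Y\dot p$. The vector
$\mathbf Y\dot p$ is standard Gaussian and independent of
$(\mathbf Yp,\mathbf X')$. So the score has second moment $h(\|p_0\|^2)$. The
function $h$ is nondecreasing, because $x$ can be lowered by adding noise.
Integrating along the arc gives
\begin{equation}\label{eq:arc}
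\|\mathbb{Q}_{p_0}-\mathbb{Q}_{\widetilde p}\|_{TV}^2\le Kt^2x_0h(x_0).
\end{equation}

We bound $h$ through a second moment, in the manner of Banks \textit{et al.}
(2018). Let $\Phi(x)$ be the Kullback--Leibler divergence of the law of
$(\sqrt x\,w+z,\mathbf X')$ from pure noise. The mutual information between $w$
and this pair is $x/2-\Phi(x)$ plus a constant. By the identity of Guo, Shamai
and Verd\'u (2005), applied given $\mathbf X'$, its derivative is half the
minimum mean squared error, that is, $(1-h(x))/2$. Hence $\Phi'=h/2$, and
$x_0h(x_0)\le2\Phi(2x_0)$.

Let $\varrho$ be the inner product of two independent copies of $w$. The
divergence is at most the logarithm of the second moment of the likelihood
ratio, so
\begin{align*}
\Phi(2x_0)&\le\log\E\big[e^{2x_0\varrho}(1-\sigma_2^4\varrho^2)^{-(n-2)/2}\big]
\le\log\E e^{3x_0|\varrho|}\\
&\le\log2+\frac sb\Big(\cosh\frac{3x_0}s-1\Big)
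\le\log2+\frac K{N\tau^4}\,e^{K/(s\tau^2)} .
\end{align*}
By (\ref{eq:t}), the right side of (\ref{eq:arc}) is at most $Kc_0$. The total
distance is at most $2/10+\sqrt{Kc_0}\le1/2$. This completes the proof.

\section{Proof of Theorem 2}\label{sec:upper}

Most of the work lies in the following property of the filter. In this section,
constants $K_*$ may depend on $\epsilon_1$, while $K$ and $c$ do not. All
bounds hold for large $n$, uniformly in $\theta$. Lemmas 2--5 are proved in the
Appendix.

\stm{Proposition 1:}\textit{For every $\epsilon_1\in(0,1/10)$ there are
constants $\gamma,\gamma_1,\gamma_2,a>0$ such that}
$$
\E\min_\pm\|\Gamma f\pm\theta_\nu\|^2\le
K\epsilon_1r_n+K_*\{1/n+\phi_n(a)\}.
$$

\subsection{The initial subspace}

For a symmetric matrix $E$, write $\|E\|_{(s)}=\max_{|B|\le s}\|E_{BB}\|$. Put
$\Delta=\|\widehat\Gamma_1-\Gamma\|_{((M+2)k)}$. By Lemma 3 and (\ref{eq:k}),
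$\E\Delta^8\le K_*\delta^8$.

Take any $M+1$ points of ${\cal K}$, and let $B$ be the union of their
supports. Each of these points $x$ has $\|x\|\le1$ and
$\|x-(\Gamma x)_B\|\le\delta+\Delta$. The vectors $(\Gamma x)_B$ all lie in the
span of $\theta_{1,B},\ldots,\theta_{M,B}$. By Lemma 2, every point of
${\cal K}$ is therefore within $K(\delta+\Delta)$ of $V_0$.

Let $\theta^\circ=\theta_\nu^{[k]}$. Since $\Gamma\theta_\nu=\theta_\nu$, we
have $\|(\widehat\Gamma_1\theta^\circ-\theta^\circ)_B\|\le\Delta+K\delta$
whenever $|B|\le(M+1)k$. So $c\delta(\delta+\Delta)^{-1}\theta^\circ\in{\cal K}$.
It follows that
\begin{equation}\label{eq:D}
D:=\mbox{dist}(\theta^\circ,V_0)\le K(\delta+\Delta)^2/\delta,\qquad
\E D^4\le K_*\delta^4 .
\end{equation}
This bound does not involve $\gamma$. Fix $\gamma=\gamma(\epsilon_1)$ so small
that it gives $\gamma^2\E D^2\le\epsilon_1\delta^2$.

\subsection{The augmented subspace}

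Let $G_1=\{\|\widehat\Gamma_1-\Gamma\|_{((M+J)k)}\le\gamma^2\}$. By Lemma 3,
$\PP(G_1^c)\le K_*\delta^4$. On $G_1$, the vectors adjoined in $2^o$ are
orthonormal and each has $u^T\Gamma u>\gamma^2$. Since
$\mbox{tr}\,\Gamma\le M/\kappa$, there are fewer than $J$ of them. So the step
ends because no further vector qualifies. Hence every $u\perp V$ with at most
$k$ nonzero coordinates outside $A$ satisfies
\begin{equation}\label{eq:sat}
\|\Gamma u\|^2\le\kappa^{-1}u^T\Gamma u\le3\kappa^{-1}\gamma^2\|u\|^2 .
\end{equation}

Put $\zeta=(I-UU^T)\theta_\nu$ and $\zeta^\circ=(I-UU^T)\theta^\circ$. Then
$\|\zeta^\circ\|\le D$ and $\|\zeta-\zeta^\circ\|^2\le\epsilon_1r_n$. Since
$\widehat I\supset A$, we have $PU=U$. So (\ref{eq:sat}) applies both to
$\zeta^\circ$ and to $P\zeta^\circ$. Together with (\ref{eq:D}), this yields
\begin{equation}\label{eq:zeta}
\E\big(\|\Gamma\zeta\|^2+\|\Gamma P\zeta\|^2\big)\mathbf 1_{G_1}
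\le K\epsilon_1\delta^2,\qquad \E\|\zeta\|^4\le K_*\delta^4 .
\end{equation}
Thus $\Gamma$ nearly annihilates the part of $\theta_\nu$ that $V$ misses.

\subsection{Coordinate selection}

Let $\alpha\in(0,1)$ be a constant, fixed below. Let $T$ be the union, over
$\mu<\nu$, of the positions of the $\lceil\alpha^{-2q/(2-q)}m\rceil$ largest
coordinates of $\theta_\mu$ (all positions, if this number exceeds $N$). By
(\ref{eq:tail}), $\|\theta_{\mu,T^c}\|\le\alpha$ for $\mu<\nu$. Define
$$
G_2=\{\|(\Gamma U)_{T\setminus\widehat I}\|_F\le\alpha\}.
$$
We claim that, for a small $\alpha=\alpha(M,\kappa)$, on $G_2$,
\begin{equation}\label{eq:curv}
\|P(\Gamma-I)v\|\ge c\qquad\mbox{for all unit }v\in V\mbox{ with }
v\perp\theta_\nu .
\end{equation}

Let $x=(\Gamma-I)v$. As $v$ is supported in $\widehat I$, we have
$\|x_{T\setminus\widehat I}\|\le\alpha$. Split the coordinates into
$\widehat I$, $T\setminus\widehat I$ and the rest. For $\mu<\nu$, this gives
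$$
\kappa|\langle\theta_\mu,v\rangle|\le|\langle\theta_\mu,x\rangle|
\le\|Px\|+K\alpha .
$$
So $b:=\sum_{\mu<\nu}\langle\theta_\mu,v\rangle^2\le K(\|Px\|+\alpha)^2$. On
the orthogonal complement of $\theta_1,\ldots,\theta_\nu$, the eigenvalues of
$\Gamma-I$ are at most $-\kappa$. Therefore
$$
-\|Px\|\le\langle v,x\rangle\le\kappa^{-1}b-\kappa(1-b).
$$
Hence $\kappa\le\|Px\|+K(\|Px\|+\alpha)^2$, which proves (\ref{eq:curv}) for
small $\alpha$. No sparsity of $\theta_{\nu+1},\ldots,\theta_M$ has been used.

Next we find an event $G_3$, determined by the first two blocks, and $a>0$ such
that
\begin{equation}\label{eq:select}
\PP(G_2^c\cup G_3^c)\le K_*(\tau^2+1/n),\qquad
\tau^4\,\E|\widehat I|\mathbf 1_{G_3}\le K_*\{\tau^2+\phi_n(a)\}.
\end{equation}
Note that $d\le M+J$ and $\tau^2|A|\le(M+J)k\tau^2\le K_*$. In the first two
cases of $3^o$, the event $G_2$ is certain, and we take $G_3$ to be certain as
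well. Then (\ref{eq:select}) holds for any fixed $a$, because
$N\tau^4\le e^{a/\gamma_2}\phi_n(a)$ when $m\tau^2>\gamma_2$.

Consider the third case, in which $m\tau^2\le\gamma_2$. Since $|T|\le Km$, we
can fix $\gamma_1$ so that $\gamma_1\sqrt{|T|/m}\le\alpha/2$. The selection
rule then gives $\|(\widehat\Gamma_2U)_{T\setminus\widehat I}\|_F\le\alpha/2$.
Condition on the first block. By Lemma 4,
\begin{equation}\label{eq:cols}
\widehat\Gamma_2u_l=\Gamma u_l+\widehat\tau_lz_l+\omega_l,\qquad
\E\|\omega_l\|^2\le K_*(\tau^2+1/n),\qquad l=1,\ldots,d,
\end{equation}
where each $z_l$ is standard Gaussian. Let
$G_3=\{\max_l\widehat\tau_l^2\le2\tau^2/(\kappa\epsilon_1)\}$. By Lemma 4 and
Chebyshev's inequality, $\PP(G_3^c)\le K_*/n$.

On $G_3\setminus G_2$, there is an $l$ with $\|\omega_l\|>\alpha/(4d)$ or
$\|z_{l,T}\|>c_*/\tau$, where $c_*>0$ does not depend on $\gamma_2$. The first
possibility has probability at most $K_*(\tau^2+1/n)$. For the second, fix
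$\gamma_2\le1$ so small that $\sqrt{|T|}\le c_*/(2\tau)$. The variable
$\|z_{l,T}\|$ has mean at most $\sqrt{|T|}$ and variance at most 1, so this
possibility has probability at most $K_*\tau^2$. This proves the first bound in
(\ref{eq:select}).

If $j\in\widehat I\setminus A$, then for some $l$ one of the three terms in
(\ref{eq:cols}) has $j$-th coordinate larger than $\gamma_1/(3\sqrt{dm})$ in
size. The first and third terms have bounded expected squared norm. On average
they account for at most $K_*m$ such coordinates. On $G_3$, the Gaussian tail
bound shows that the second accounts on average for at most
$K_*Ne^{-a/(m\tau^2)}$, with $a=\kappa\epsilon_1\gamma_1^2/\{36(M+J)\}$. Since
$m\tau^2\le1$, the second bound in (\ref{eq:select}) follows.

\subsection{Eigen-analysis of $\widehat Q$}

Put $F=P(\Gamma-I)U$ and $Q=F^TF$. Given the first two blocks,
$E_3=\widehat F_3-F$ and $E_4=\widehat F_4-F$ are independent and centered.
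The $l$-th column of each has covariance
$$
\frac1{n_0\lambda^2}P\{(u_l^T\Sigma u_l)\Sigma+\Sigma u_lu_l^T\Sigma\}P
\ \preceq\ \Omega:=K_*\tau^2P\Sigma P .
$$
At most $M$ eigenvalues of $P\Sigma P$ exceed 1. So (\ref{eq:tau}) gives
$\|\Omega\|\le K_*(\tau^2+1/n)$ and
$\mbox{tr}\,\Omega^2\le K_*\tau^4|\widehat I|+M\|\Omega\|^2$. Each entry of
$F^TE_i$ has second moment at most $K\|\Omega\|$. Each entry of $E_3^TE_4$ has
second moment at most $\mbox{tr}\,\Omega^2$. By (\ref{eq:select}),
\begin{equation}\label{eq:Qhat}
\E\|\widehat Q-Q\|^2\mathbf 1_{G_3}\le K_*\{\tau^2+1/n+\phi_n(a)\}.
\end{equation}

Suppose that $G_2$ holds and $\|\zeta\|\le1/2$. Let
$w=U^T\theta_\nu/\|U^T\theta_\nu\|$, so that
$Uw=(\theta_\nu-\zeta)/\sqrt{1-\|\zeta\|^2}$. Since $(\Gamma-I)\theta_\nu=0$
and $U^TP\zeta=U^T\zeta=0$,
$$
\sqrt{1-\|\zeta\|^2}\;Qw=U^T(\Gamma-I)P(\zeta-\Gamma\zeta)
=U^T\Gamma P\zeta-U^T(\Gamma-I)P\Gamma\zeta .
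$$
Hence $\|Qw\|\le K(\|\Gamma\zeta\|+\|\Gamma P\zeta\|)$.

Let $Q_0=(I-ww^T)Q(I-ww^T)$. Then $Q_0w=0$ and $\|Q-Q_0\|\le2\|Qw\|$. By
(\ref{eq:curv}), the other eigenvalues of $Q_0$ are at least $c^2$. The
Davis--Kahan theorem, in the form given by Yu, Wang and Samworth (2015), bounds
the change in a unit eigenvector, up to sign, by $2^{3/2}$ times the norm of
the perturbation divided by the unperturbed eigengap. Thus
$$
\min_\pm\|\widehat w\pm w\|\le K(\|\widehat Q-Q\|+\|Qw\|).
$$
Also $\|\Gamma Uw-\theta_\nu\|\le K(\|\zeta\|^2+\|\Gamma\zeta\|)$. Therefore
$$
\min_\pm\|\Gamma f\pm\theta_\nu\|\le
K\big(\|\widehat Q-Q\|+\|\Gamma\zeta\|+\|\Gamma P\zeta\|+\|\zeta\|^2\big).
$$
The left side is always at most $1+1/\kappa$, so the inequality also holds when
$\|\zeta\|>1/2$. Square it and take expectations on $G_1\cap G_2\cap G_3$,
using (\ref{eq:zeta}) and (\ref{eq:Qhat}). The complement of this event has
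probability at most $K_*(\delta^4+\tau^2+1/n)$. Since
$\tau^2+\delta^4=o(r_n)+O(1/n)$, Proposition 1 follows.

\subsection{Completion of the proof of Theorem 2}

Take $\psi$ and its Lipschitz bound $\Lambda\ge1$ from Lemma 5. They depend on
$\epsilon$ but not on $\epsilon_1$. Let $\vartheta=\pm\theta_\nu$ be the choice
closer to $\Gamma f$, and put $\xi=\Gamma f-\vartheta$. Given $f$, Lemma 4
yields
$$
\widehat\Gamma_5f=\vartheta+\xi+\widehat\tau z+\omega,\qquad
\widehat\tau^2\le\tau^2\frac n{n_5}(1+\|\xi\|)\chi^2,
$$
where $n_5\chi^2$ is chi-square with $n_5$ degrees of freedom and
$\E\|\omega\|^2\le K(\tau^2+1/n)$. Take $\epsilon_1$ so small that
$n/n_5\le1+\epsilon/2$. Since $(1+\epsilon/2)^3\le(1+\epsilon)^2$,
\begin{equation}\label{eq:level}
\PP(\widehat\tau>\overline\tau)\le K\epsilon^{-2}(\E\|\xi\|^2+1/n).
\end{equation}
The vector
$$
z''=\overline\tau^{-1}\{\min(\widehat\tau,\overline\tau)z
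+(\overline\tau^2-\widehat\tau^2)_+^{1/2}z'\}
$$
is standard Gaussian and independent of $(f,\widehat\tau)$. On the event
$\{\widehat\tau\le\overline\tau\}$, we have
$y=\vartheta+\overline\tau z''+\xi+\omega$. There
$\|\widetilde\theta-\vartheta\|\le D_1+D_2$, where, with $\psi$ acting
coordinatewise,
$$
D_1=\|\overline\tau\psi(\vartheta/\overline\tau+z'')-\vartheta\|,\qquad
D_2=\Lambda\|\xi+\omega\| .
$$
By Lemma 5, $\E(D_1^2\mid f)\le(1+\epsilon)^4r_n$. Moreover, $D_1$ is a
$\Lambda\overline\tau$-Lipschitz function of $z''$. Gaussian concentration
gives $\E D_1^4\le K(r_n^2+\Lambda^4\tau^4)=o(r_n)$.

Let $x=1-\langle\widehat\theta_\nu,\vartheta\rangle^2$. Then
$x\le\min(1,\|\widetilde\theta-\vartheta\|^2)$, and the loss is
$2(1-\sqrt{1-x})\le x+x^2$. So on $\{\widehat\tau\le\overline\tau\}$,
$$
L(\widehat\theta_\nu,\theta_\nu)\le
(1+\epsilon)D_1^2+(9+\epsilon^{-1})D_2^2+8D_1^4 .
$$
Elsewhere the loss is at most 2. By (\ref{eq:level}),
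$$
\E L(\widehat\theta_\nu,\theta_\nu)\le(1+\epsilon)^5r_n+o(r_n)
+K\Lambda^2\epsilon^{-2}(\E\|\xi\|^2+1/n).
$$
Apply Proposition 1 with $\epsilon_1=c\epsilon^3/\Lambda^2$. This gives
(\ref{eq:upper}) with $1+K\epsilon$ in place of $1+\epsilon$, and rescaling
$\epsilon$ completes the proof.

\section{Appendix}

\subsection{Greedy choice of a subspace}

\noindent{\bf Lemma 2:} \textit{Let ${\cal K}\subset\mathbb{R}^N$ be compact
and nonempty. Suppose that any $M+1$ of its points lie within distance $b$ of a
common linear subspace of dimension at most $M$. Choose $x_1,x_2,\ldots$ as in
$1^o$. Then every point of ${\cal K}$ is within $Kb$ of the span of
$x_1,\ldots,x_M$, where $K$ depends only on $M$.}

\vskip.1in\noindent{\bf Proof :} Let $d_j$ be the distance from $x_j$ to the
span of its predecessors. Then $d_1\ge\ldots\ge d_{M+1}$, and we must bound
$d_{M+1}$, which we may assume is positive. Gram--Schmidt orthogonalization
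gives
$$
[x_1:\ldots:x_{M+1}]=O\,\mbox{diag}(d_1,\ldots,d_{M+1})\,H,
$$
where $O$ has orthonormal columns and $H$ is unit upper triangular. The greedy
rule forces $|H_{ij}|\le1$, so $\|H^{-1}\|\le K$. The smallest singular value
of the left side is thus at least $d_{M+1}/K$. By hypothesis, it is at most
$b\sqrt{M+1}$. \hfill$\Box$

\subsection{Deviation of sample covariance matrices}

In this subsection, $\mathbf S$ is computed from $n'$ observations and
$\widehat\Gamma=(\mathbf S-I)/\lambda$.

\stm{Lemma 3:}\textit{Let $\epsilon_1n\le n'\le n$, $1\le s\le N$ and
$H=s\log(eN/s)$. If $\tau^2H\le1$, then}
$$
\big(\E\|\widehat\Gamma-\Gamma\|_{(s)}^8\big)^{1/8}
\le K_*(\tau\sqrt H+n^{-1/2}).
$$
When the lemma is applied with $s>N$, it is understood that $s$ is replaced by
$N$.

\vskip.1in\noindent{\bf Proof :} Write the data matrix as
$\theta\,\mbox{diag}(\sqrt{\lambda_\mu})\,v+\mathbf Z$. Here $v$ and
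$\mathbf Z$ are independent standard Gaussian matrices of sizes $M\times n'$
and $N\times n'$. Then
$$
\|\widehat\Gamma-\Gamma\|_{(s)}\le K\Big\|\frac{vv^T}{n'}-I\Big\|
+\frac K{n'\sqrt\lambda}\max_{|B|=s}\|\mathbf Z_Bv^T\|
+\frac1\lambda\Big\|\frac{\mathbf Z\mathbf Z^T}{n'}-I\Big\|_{(s)} .
$$
For $i\le j$, the singular values of an $i\times j$ standard Gaussian matrix
all lie within $\sqrt i+t$ of $\sqrt j$, except with probability at most
$2e^{-t^2/2}$ (Davidson and Szarek (2001)). There are at most $e^H$ sets $B$.
Given $v$, the matrix $\mathbf Zv^T$ is distributed as an $N\times M$ standard
Gaussian matrix times $(vv^T)^{1/2}$. Take a union bound and integrate over
$t$. The three terms then have $L^8$ norms at most $K_*$ times
$$
n^{-1/2},\qquad \sqrt{\frac H{n\lambda}},\qquad
\sqrt{\frac H{n\lambda^2}}+\frac H{n\lambda},
$$
respectively. The last two are at most $2\tau\sqrt H$. \hfill$\Box$

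\stm{Lemma 4:}\textit{Let $u$ be a fixed unit vector. Put
$\chi^2=u^T\mathbf Su/u^T\Sigma u$ and
$\widehat\tau^2=u^T\mathbf Su/(n'\lambda^2)$. Then $n'\chi^2$ is chi-square
with $n'$ degrees of freedom. On an enlarged probability space,
$$
(\widehat\Gamma-\Gamma)u=\widehat\tau z+\omega,\qquad
\E\|\omega\|^2\le K\frac n{n'}\Big(\tau^2+\frac1n\Big),
$$
where $z\sim N(0,I)$ is independent of $\widehat\tau$.}

\vskip.1in\noindent{\bf Proof :} Write $X_i=\Sigma^{1/2}g_i$,
$\sigma^2=u^T\Sigma u$ and $v=\Sigma^{1/2}u/\sigma$. Conditioning on the
variables $\langle g_i,v\rangle$ gives
$$
\mathbf Su=\sigma\Sigma^{1/2}\Big\{\chi^2v+\frac\chi{\sqrt{n'}}(I-vv^T)z\Big\},
$$
with $z$ standard Gaussian and independent of $\chi$. The representation
therefore holds with
$$
\omega=\frac\sigma\lambda\Big\{\frac\chi{\sqrt{n'}}(\Sigma^{1/2}-I)z
+\Big(\chi^2-1-\frac{\chi\langle v,z\rangle}{\sqrt{n'}}\Big)\Sigma^{1/2}v\Big\}.
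$$
Since $\|\Sigma^{1/2}-I\|_F^2\le M\lambda_1$, we get
$\E\|\omega\|^2\le K(1+\lambda_1)^2/(n'\lambda^2)$. Now use (\ref{eq:tau}).
\hfill$\Box$

\subsection{A Lipschitz rule with nearly minimax risk}

\noindent{\bf Lemma 5:} \textit{Assume the conditions of Theorem 2. Let
$\epsilon\in(0,1)$ and $\overline\tau=(1+\epsilon)\tau$. There are a constant
$\Lambda=\Lambda(\epsilon,q)$ and $\Lambda$-Lipschitz rules $\psi=\psi_n$ such
that, for large $n$,}
$$
\sup_{\vartheta\in\Theta_q(C_\nu)}\overline\tau^2\sum_{j=1}^N
\rho(\psi,\vartheta_j/\overline\tau)\le(1+\epsilon)^4r_n .
$$

\noindent{\bf Proof :} Choose $\eta_1$ with $\beta_q(\eta_1)\ge1/(1+\epsilon)$.
If $\eta>\eta_1$, the rule $\psi(y)=y$ will do. For $\eta\le\eta_1$, we first
find a rule with
\begin{equation}\label{eq:psi}
\sup_x\rho(\psi,x)\le K_\epsilon\ell,\qquad
\sup_{\pi\in{\cal P}(\eta)}\int\rho(\psi,x)\,d\pi\le(1+\epsilon)\beta_q(\eta).
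\end{equation}
For soft thresholding at $t=\sqrt{2\log\eta^{-q}}$, (N4) bounds the integral by
$\eta^q\{1+(1+t^2)^{1-q/2}\}$. By (N1), this 1-Lipschitz rule satisfies
(\ref{eq:psi}) for all $\eta$ below some $\eta_0(\epsilon,q)>0$.

Let $\eta\in[\eta_0,\eta_1]$. Choose $\alpha>0$ such that
$\beta_q(\eta+\alpha)+2\alpha\le(1+\epsilon)\beta_q(\eta)$ throughout this
interval. By (N2), some rule $\psi_0$ has integrated risk at most
$\beta_q(\eta+\alpha)+\alpha$ on ${\cal P}(\eta+\alpha)$. Let $\psi_1(y)$ be
the point of $[y-t,y+t]$ nearest to $\psi_0(y)$. When the noise satisfies
$|z|\le t$, this modification does not increase the error. Otherwise the error
is at most $2|z|$. So $\rho(\psi_1,\cdot)\le\rho(\psi_0,\cdot)+\alpha$ for a
large $t=t(\alpha)$.

Let $W$ be uniform on $[-b,b]$. Take $b$ so small that convolution with the law
of $W$ maps ${\cal P}(\eta)$ into ${\cal P}(\eta+\alpha)$ for all
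$\eta\le\eta_1$. Put $\psi(y)=\E\{\psi_1(y+W)-W\}$. Then $|\psi(y)-y|\le t$,
and $\psi$ is $(1+t/b)$-Lipschitz. By Jensen's inequality,
$\rho(\psi,x)\le\E\rho(\psi_1,x+W)$. This proves (\ref{eq:psi}).

It remains to pass from $C_\nu^q$ to $C_\nu^q-1$. For $\eta\le\eta_1$, we have
$C_\nu^q(\tau^2\ell)^{1-q/2}=O(r_n)$. Given $\vartheta\in\Theta_q(C_\nu)$, let
$B=\{j:|\vartheta_j|>r_n^{-1/4}\tau\sqrt\ell\}$. The $l^q$ constraint gives,
uniformly in $\vartheta$,
$$
|B|\tau^2\ell=O(r_n^{1+q/4}),\qquad
\sum_{j\notin B}\vartheta_j^2=O(r_n^{1/2+q/4}).
$$
By the first relation and (\ref{eq:psi}), the coordinates in $B$ contribute
$o(r_n)$ to the risk. By the second,
$\sum_{j\in B}|\vartheta_j|^q\ge\sum_{j\in B}\vartheta_j^2=1-o(1)$. With
{\bf A1}, this gives
$\sum_{j\notin B}|\vartheta_j|^q\le(1+\epsilon)^q\overline C^q$ for large $n$.
So the empirical distribution of the $N$ coordinates of
$\vartheta_{B^c}/\overline\tau$ belongs to ${\cal P}(\eta)$. By (\ref{eq:psi}),
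the coordinates outside $B$ contribute at most $(1+\epsilon)^3r_n$.
\hfill$\Box$

\section*{Reference}

\begin{enumerate}
\item Banks, J., Moore, C., Vershynin, R., Verzelen, N. and Xu, J. (2018) :
Information-theoretic bounds and phase transitions in clustering, sparse PCA,
and submatrix localization, \textit{IEEE Transactions on Information Theory},
{\bf 64}, 4872-4894.
\item Bickel, P. J. and Ritov, Y. (1988) : Estimating integrated squared
density derivatives: sharp best order of convergence estimates,
\textit{Sankhy\=a, Series A}, {\bf 50}, 381-393.
\item Birnbaum, A., Johnstone, I. M., Nadler, B. and Paul, D. (2013) : Minimax
bounds for sparse PCA with noisy high-dimensional data, \textit{Annals of
Statistics}, {\bf 41}, 1055-1084.
\item Businger, P. and Golub, G. H. (1965) : Linear least squares solutions by
Householder transformations, \textit{Numerische Mathematik}, {\bf 7}, 269-276.
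\item Cai, T. T., Ma, Z. and Wu, Y. (2013) : Sparse PCA: optimal rates and
adaptive estimation, \textit{Annals of Statistics}, {\bf 41}, 3074-3110.
\item Collier, O., Comminges, L. and Tsybakov, A. B. (2017) : Minimax
estimation of linear and quadratic functionals on sparsity classes,
\textit{Annals of Statistics}, {\bf 45}, 923-958.
\item Davidson, K. R. and Szarek, S. (2001) : Local operator theory, random
matrices and Banach spaces, in \textit{Handbook of the Geometry of Banach
Spaces}, {\bf 1}, 317-366, Elsevier.
\item Deshpande, Y. and Montanari, A. (2014) : Information-theoretically
optimal sparse PCA, \textit{IEEE International Symposium on Information
Theory}.
\item Donoho, D. L. and Johnstone, I. M. (1994) : Minimax risk over $l_p$-balls
for $l_q$-error, \textit{Probability Theory and Related Fields}, {\bf 99},
277-303.
\item Gao, C., Ma, Z. and Zhou, H. H. (2017) : Sparse CCA: adaptive estimation
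and computational barriers, \textit{Annals of Statistics}, {\bf 45}, 2074-2101.
\item Guo, D., Shamai, S. and Verd\'u, S. (2005) : Mutual information and
minimum mean-square error in Gaussian channels, \textit{IEEE Transactions on
Information Theory}, {\bf 51}, 1261-1282.
\item Johnstone, I. M. (2019) : \textit{Gaussian Estimation: Sequence and
Wavelet Models}, Book Manuscript.
\item Johnstone, I. M. and Lu, A. Y. (2009) : On consistency and sparsity for
principal components analysis in high dimensions, \textit{Journal of the
American Statistical Association}, {\bf 104}, 682-693.
\item Kumar, S., Sarkar, P., Tian, K. and Zhang, P. (2026) : Combinatorial
sparse PCA beyond the spiked identity model, arXiv:2603.02607.
\item Ma, Z. (2013) : Sparse principal component analysis and iterative
thresholding, \textit{Annals of Statistics}, {\bf 41}, 772-801.
\item Paul, D. and Johnstone, I. M. (2007) : Augmented sparse principal
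component analysis for high dimensional data, \textit{Technical Report}, posted
on arXiv in February 2012.
\item Vu, V. Q. and Lei, J. (2012) : Minimax rates of estimation for sparse PCA
in high dimensions, \textit{Proceedings of AISTATS}, arXiv:1202.0786.
\item Vu, V. Q. and Lei, J. (2013) : Minimax sparse principal subspace
estimation in high dimensions, \textit{Annals of Statistics}, {\bf 41},
2905-2947.
\item Yu, Y., Wang, T. and Samworth, R. J. (2015) : A useful variant of the
Davis--Kahan theorem for statisticians, \textit{Biometrika}, {\bf 102},
315-323.
\end{enumerate}

\end{document}
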